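\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\nX}{\mathbf X_n}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\epsilon}
\newcommand{\mle}{\hat\theta_n}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

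\title{A Sharp Consistency Threshold for $\alpha$-R\'enyi-Approximate Posteriors in Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large sample behavior of mean-field $\alpha$-R\'enyi approximate posteriors in models with one local latent variable per observation. Orders $\alpha>1$ are used because they bound the evidence from above and widen the approximation. We show that this widening destroys consistency at a critical order $\alpha_c$, which is given by an explicit formula involving a single observation. For $1<\alpha<\alpha_c$, the approximate posterior of the global parameter converges to the truth. For $\alpha>\alpha_c$ it concentrates at no point, and the bound on the log-evidence is too large by an amount linear in the sample size. Both statements follow from a variational formula for the limit, valid on compact parameter sets without differentiability. In smooth models we prove a Bernstein--von Mises theorem for $0<\alpha<\alpha_c$, in which the limiting precision is the complete information minus $\alpha$ times the missing information. This gives the exact asymptotic coverage of credible intervals. For finite mixtures of exponential families, we show that every $\alpha>1$ is inconsistent, even up to relabeling. As a by-product, we disprove a conjecture of Margossian, Pillaud-Vivien and Saul on the ordering of $\alpha$-divergences.
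\end{abstract}

\section{Introduction}

Many Bayesian models contain unknowns of two kinds. A global parameter $\theta$, with prior density $\pi(\theta)$, governs the whole dataset $\nX=(X_1,\dots,X_n)$. In addition, each observation $X_i$ comes with a local latent variable $z_i$, such as a cluster label, a random effect, or a value that was not recorded. The posterior $\pi(\theta,z_{1:n}|\nX)$ then lives on a space whose dimension grows with $n$, and it can rarely be computed exactly. Such models are the main setting for \emph{variational Bayes} \citep{blei}, which replaces the posterior by a product, or mean-field, density
\begin{equation}\label{eq:product}
Q(\theta,z_{1:n})=q(\theta)\prod_{i=1}^n q_i(z_i).
\end{equation}
The standard method, KL-VB, selects the product that minimizes the Kullback--Leibler divergence $\KL(Q\|\pi(\cdot|\nX))$. Equivalently, it maximizes a lower bound on the log-evidence $\log p(\nX)$.

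The frequentist behavior of KL-VB is by now well understood. It is consistent under broad conditions \citep{wangblei,ypb,zhanggao,nguyen}. In regular latent variable models the factor $q(\theta)$ is asymptotically normal around the maximum likelihood estimate, but its variance is computed as though the latent variables had been observed \citep{wangtit,hanyang}. Its credible intervals are therefore too short.

\subsection{Mass-Covering Divergence Minimization}

A widely proposed remedy \citep{minka,liturner,dieng} is to minimize instead the R\'enyi divergence
\[
\cD_n(Q):=D_\alpha\big(\pi(\cdot|\nX)\,\|\,Q\big),\qquad D_\alpha(p\|q):=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}.
\]
When $\alpha>1$, this objective heavily penalizes a $Q$ that is small where the posterior is not. It also yields an upper bound on the log-evidence, because
\begin{equation}\label{eq:cubo}
\frac1\alpha\log\E_Q\left[\left(\frac{p(\theta,z_{1:n},\nX)}{Q(\theta,z_{1:n})}\right)^{\alpha}\right]=\log p(\nX)+\frac{\alpha-1}{\alpha}\,\cD_n(Q).
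\end{equation}
The case $\alpha=2$ is $\chi^2$ variational inference. The hope is that the minimizer remains consistent, while erring on the side of caution in its spread.

This hope can fail in the simplest of problems. Toss a fair coin $n$ times, lose each outcome independently with probability $5/8$, and treat the lost outcomes as latent variables. The posterior of the success probability concentrates at $1/2$. We will see that its mean-field approximation with $\alpha=2$ converges to $\frac12\delta_{1/4}+\frac12\delta_{3/4}$, which has no mass near the truth. If at most half of the outcomes are lost on average, the same method is consistent.

\subsection{Large Sample Behavior}

The closest earlier work is that of \citet{jrh}, who began the frequentist study of orders $\alpha>1$. They give sufficient conditions for consistency, first without local latent variables and then, in their Section~5, with them. The latter result assumes that the conditional posterior of $z_{1:n}$ concentrates, and its proof uses point masses at the true latent values as local factors. In most applications, however, $z_i$ is seen only through $X_i$ and remains uncertain however large $n$ is. To our knowledge, it has not been known when the method is consistent in that situation, what its limit is, or whether its credible intervals are valid. We answer these questions here. Table~\ref{tab:1} places the answers among the known results.

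\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Method & Behavior of $q(\theta)$ & Papers\\
\hline
KL-VB & normal limit, too narrow & \citet{wangblei},\\
 & & \citet{hanyang}\\
$\alpha>1$, latent posterior concentrates & consistent & \citet{jrh}\\
$0<\alpha<\alpha_c$ & normal limit, coverage formula & This paper\\
$\alpha>\alpha_c$ & inconsistent, limits characterized & This paper\\
$\alpha>1$, finite mixtures & inconsistent up to relabeling & This paper\\
\hline
\end{tabular}
\caption{Mean-field approximations in models with local latent variables.}
\label{tab:1}
\end{table}

Our main result is Theorem~\ref{thm:threshold}. Write $p_\theta(x,z)$ for the density of one observation and its latent variable, and $\theta_0$ for the true parameter. When these densities have a common support, the critical order $\alpha_c$ is the supremum of the $\alpha\ge1$ for which
\[
\E_{\theta_0}\log\E_{\theta_0}\left[\left(\frac{p_\theta(X,Z)}{p_{\theta_0}(X,Z)}\right)^{\alpha}\,\middle|\,X\right]\le0\qquad\text{for every }\theta .
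\]
The approximate posterior is consistent below $\alpha_c$ and inconsistent above it. The threshold is the same whether $q(\theta)$ is unrestricted, factorized or Gaussian. The theorem needs only compactness, continuity, identifiability and one integrability condition, and the latent variables may be discrete or continuous. We deduce it from Theorem~\ref{thm:limit}, which characterizes the limit points for every $\alpha>1$ through a concave maximization problem.

Theorem~\ref{thm:bvm} describes the consistent regime in smooth models. Let $I$ be the Fisher information of an observation and $J$ the missing information, so that $I+J$ is the complete-data information. Then $q(\theta)$ is asymptotically normal, in total variation, with precision $n(I+J-\alpha J)$. Orders $1<\alpha<\alpha_c$ thus do give conservative intervals. However, $\alpha_c\le1/\rho$, where $\rho$ is the fraction of missing information, the same number that governs the convergence rate of the EM algorithm \citep{dlr}. Finite mixtures behave worse. Theorem~\ref{thm:mixture} shows that for every $\alpha>1$, a neighborhood of the truth and of all its relabelings receives exponentially small mass. Finally, in Theorem~\ref{thm:order} we use the transition to disprove the conjecture of \citet{mps} that the variances of factorized Gaussian approximations increase with $\alpha>1$. Our transition is in the order of the divergence, and differs from the transition in a Dirichlet hyperparameter that \citet{pham} study for KL-VB.

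Several of our tools come from elsewhere. Optimizing a single factor is the identity of \citet{sibson}, and the resulting stationarity condition appears in \citet{minka}. The limiting problem involves the Augustin information of channel coding and its fixed point property \citep{csiszar,nakiboglu}. Our existence proof adapts the use of log-convex families in \citet{csiszarmatus}, and Lemma~\ref{lem:rigid} starts from a variational inequality of \citet{atar}. We prove the versions that we need.

The paper is organized as follows. Section~\ref{sec:setup} sets out the method and the assumptions. Section~\ref{sec:main} establishes the threshold, and Section~\ref{sec:bvm} the normal limit. Sections~\ref{sec:mixture} and~\ref{sec:gauss} treat mixtures and Gaussian models. Theorems are proved where they are stated, and lemmas and propositions in the Appendix.

\section{Mean-Field Approximation Using $\alpha$-R\'enyi Divergence}\label{sec:setup}

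For $\theta\in\Theta\subseteq\R^d$, let $p_\theta(x,z)$ be a probability density with respect to a product of $\sigma$-finite measures $dx\,dz$ on standard Borel spaces. Write
\[
p_\theta(x)=\int p_\theta(x,z)\,dz,\qquad r^x_\theta(z)=\frac{p_\theta(x,z)}{p_\theta(x)} .
\]
The pairs $(X_i,Z_i)$ are i.i.d.\ with density $p_{\theta_0}$, and only the $X_i$ are observed. The joint posterior is $\pi_n(\theta)\prod_i r_\theta^{X_i}(z_i)$, where $\pi_n(\theta)\propto\pi(\theta)\prod_ip_\theta(X_i)$. We set
\[
a=\alpha-1,\qquad\gamma=\frac{\alpha-1}{\alpha}.
\]
For $Q$ as in \eqref{eq:product} and $\alpha\ne1$, integrating out the latent variables gives
\begin{equation}\label{eq:objective}
e^{a\cD_n(Q)}=\int_\Theta\pi_n(\theta)^\alpha q(\theta)^{-a}e^{aS(\theta)}\,d\theta,\qquad S(\theta):=\sum_{i=1}^nD_\alpha(r_\theta^{X_i}\|q_i).
\end{equation}
Let $\cD_n^*$ be the infimum of $\cD_n$ over the variational family $\cQ$. The \emph{$\alpha$-R\'enyi approximate posterior} $q_n^*$ is the factor $q$ of the minimizer.

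We will often use Sibson's identity: if $f\ge0$ and $0<\int f<\infty$, then
\begin{equation}\label{eq:sibson}
\frac1a\log\int f^\alpha q^{-a}=\frac1\gamma\log\int f+D_\alpha\Big(\frac{f}{\int f}\,\Big\|\,q\Big).
\end{equation}
For $\alpha>1$, H\"older's inequality shows that $\int f<\infty$ whenever the left side is finite. By \eqref{eq:sibson}, the best unrestricted $q$ for given local factors is
\begin{equation}\label{eq:profile}
q(\theta)\propto\pi_n(\theta)\,e^{\gamma S(\theta)} .
\end{equation}
This formula shows the mechanism behind our results. When $\alpha>1$, it rewards the values of $\theta$ at which the local factors fit poorly. The reward is a sum of $n$ terms, so it can compete with the log-likelihood.

\subsection{Notation}

The subscript $0$ stands for $\theta_0$, and `almost surely' refers to the law of the data under $\theta_0$. We write $\Rightarrow$ for weak convergence, $\cP(\Theta)$ for the probability measures on $\Theta$ with the weak topology, and
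\[
K(\theta)=\E_0\log\frac{p_0(X)}{p_\theta(X)} .
\]
Distributions are identified with their densities. The divergence $D_\alpha$, with $D_1=\KL$, is non-decreasing in $\alpha$ and satisfies Pinsker's inequality $D_\alpha(p\|q)\ge\frac12\min(\alpha,1)\|p-q\|_1^2$ \citep{ve}. We also use the \emph{uniform law of large numbers} \citep[Theorem 19.4 and Example 19.8]{vdv}. It states that if $f(u,x)$ is continuous in $u$ on a compact metric space, measurable in $x$, and has an integrable envelope, then $n^{-1}\sum_if(u,X_i)\to\E_0f(u,X)$ uniformly in $u$, almost surely. The limit is continuous by dominated convergence.

\subsection{Assumptions and Definitions}

We begin with the prior and the likelihood.

\begin{assumption}[Prior]\label{as:prior}
The set $\Theta$ is compact, is the closure of its interior, and contains $\theta_0$. The prior density is continuous and strictly positive on $\Theta$.
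\end{assumption}

\begin{assumption}[Likelihood]\label{as:lik}
The map $\theta\mapsto p_\theta(x,z)$ is continuous for every $(x,z)$, we have $K(\theta)>0$ for $\theta\neq\theta_0$, and
\[
\E_0B(X)<\infty,\qquad\text{where}\quad B(x):=\log\frac{\int\sup_\theta p_\theta(x,z)\,dz}{\inf_\theta p_\theta(x)} .
\]
\end{assumption}

If the latent space is finite, the last condition is the classical requirement that $\sup_\theta|\log p_\theta(X)/p_0(X)|$ be integrable. In general, let $\bar r^x$ be the probability density proportional to $\sup_\theta p_\theta(x,\cdot)$. For almost every $x$, the maps $\theta\mapsto p_\theta(x)$ and $\theta\mapsto r_\theta^x\in L^1$ are continuous by dominated convergence, and
\begin{equation}\label{eq:envelope}
\Big|\log\frac{p_\theta(x)}{p_0(x)}\Big|\le B(x),\qquad r_\theta^x\le e^{B(x)}\,\bar r^x .
\end{equation}
Thus $K$ is continuous, and $n^{-1}\sum_i\log\{p_\theta(X_i)/p_0(X_i)\}\to-K(\theta)$ uniformly. Since the prior charges every neighborhood of $\theta_0$, it follows that
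\begin{equation}\label{eq:post}
\sup_{\theta\in\Theta}\big|n^{-1}\log\pi_n(\theta)+K(\theta)\big|\to0\quad\text{almost surely}.
\end{equation}
In particular, the exact posterior is consistent. Next we specify the variational family.

\begin{assumption}[Variational Family]\label{as:family}
The family $\cQ$ consists of the products \eqref{eq:product} in which $q_1,\dots,q_n$ are arbitrary densities and $q$ ranges over one of the following classes of densities on $\R^d$: (a) all densities; (b) all products of univariate densities; (c) all Gaussians; (d) all Gaussians with diagonal covariance.
\end{assumption}

For $\mu\in\cP(\Theta)$, define $\Pi\mu$ in these four cases as (a) $\mu$ itself; (b) the product of its marginals; (c) the Gaussian with its mean and covariance; (d) the product of Gaussians with its means and variances. Here Gaussians may be degenerate. The map $\Pi$ is weakly continuous and preserves means and marginal variances.

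\begin{definition}[Critical order]\label{def:crit}
For $\alpha>1$, let
\[
\Lambda_\alpha(\theta)=\gamma\,\E_0D_\alpha(r_\theta^X\|r_0^X)-K(\theta)\in(-\infty,\infty].
\]
The critical order is $\alpha_c=\sup\big(\{1\}\cup\{\alpha>1:\Lambda_\alpha(\theta)\le0\text{ for all }\theta\in\Theta\}\big)$.
\end{definition}

Note that $\Lambda_\alpha$ is non-decreasing in $\alpha$. When the $p_\theta$ have a common support, $\alpha\Lambda_\alpha(\theta)$ is the expression displayed in the Introduction.

\begin{example}[Missing values]\label{ex:missing}
Draw $Y$ from a density $f_\theta$ and lose it with probability $\rho\in(0,1)$. That is, $(X,Z)=(*,Y)$ with probability $\rho$, and $(X,Z)=(Y,*)$ otherwise. Then
\[
\Lambda_\alpha(\theta)=\rho\gamma D_\alpha(f_\theta\|f_0)-(1-\rho)\KL(f_0\|f_\theta).
\]
For $f_\theta=\cN(\theta,1)$ this equals $\frac12(\alpha\rho-1)(\theta-\theta_0)^2$, so $\alpha_c=1/\rho$. For $f_\theta=\cN(0,\theta)$ with $\Theta=[v_-,v_+]$ and $0<v_-<\theta_0<v_+$, the divergence is infinite once $a\theta\ge\alpha\theta_0$. Hence $\alpha_c\le v_+/(v_+-\theta_0)$. If the prior allows a variance more than twice the true one, then $\alpha_c<2$, however small $\rho$ is. Both models satisfy Assumption~\ref{as:lik}.
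\end{example}

\section{Consistency Threshold for the $\alpha$-R\'enyi Approximate Posterior}\label{sec:main}

Throughout this section, $\alpha>1$. We will turn the minimization over $n+1$ factors into a maximization over one distribution on $\Theta$. The first step is to describe the minimizer.

\begin{lemma}\label{lem:exist}
Suppose that Assumption~\ref{as:family} holds and $\cD_n^*<\infty$.
\begin{enumerate}
\item[(1)] There is a unique minimizer $Q_n^*=q_n^*\prod_iq_{n,i}^*$, and $\|Q-Q_n^*\|_1^2\le4\{\cD_n(Q)-\cD_n^*\}$ for all $Q\in\cQ$.
\item[(2)] Let $T_n$ be the probability density proportional to $\pi(\cdot|\nX)^\alpha(Q_n^*)^{-a}$, and let $\mu_n$ be its $\theta$-marginal. Then $q_{n,i}^*$ is the $z_i$-marginal of $T_n$. If $\Theta$ is bounded, then $q_n^*=\Pi\mu_n$.
\end{enumerate}
\end{lemma}

Under Assumptions~\ref{as:prior} and~\ref{as:lik} we have $\cD_n^*<\infty$, as is seen by taking $q$ standard Gaussian and $q_i=\bar r^{X_i}$. By part (1), any sequence whose optimization error tends to zero has the same weak limit points as the exact minimizer.

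The cost of representing all the conditionals $r_\theta^x$, $\theta\sim\mu$, by one local factor is the \emph{Augustin information}
\[
A_\alpha(\mu;x):=\inf_{q}\int D_\alpha(r_\theta^x\|q)\,\mu(d\theta),
\]
where $q$ ranges over the densities on the latent space. It vanishes when $\mu$ is a point mass.

\begin{lemma}\label{lem:cont}
Under Assumptions~\ref{as:prior} and~\ref{as:lik}, $A_\alpha(\mu;x)$ is measurable in $x$. For almost every $x$, it is continuous in $\mu\in\cP(\Theta)$ and lies in $[0,B(x)]$.
\end{lemma}

The next result identifies the dual problem for each sample size.

\begin{proposition}\label{prop:dual}
Under Assumptions~\ref{as:prior}--\ref{as:family}, there is a constant $C$ depending only on $\Theta$ such that, for every $\mu\in\cP(\Theta)$,
\begin{equation}\label{eq:dual}
\gamma\sum_{i=1}^nA_\alpha(\mu;X_i)-\KL(\mu\|\pi_n)\ \le\ \gamma\cD_n^*\ \le\ \gamma\sum_{i=1}^nA_\alpha(\mu_n;X_i)+\int\log\pi_n\,d\mu_n+C .
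\end{equation}
In case (a), the first inequality is an equality at $\mu=\mu_n=q_n^*$.
\end{proposition}

The population version of the dual problem is to maximize the concave functional
\[
G_\alpha(\mu):=\gamma\,\E_0A_\alpha(\mu;X)-\int K\,d\mu .
\]
By Lemma~\ref{lem:cont}, $G_\alpha$ is continuous on the compact space $\cP(\Theta)$. Let $\Gamma_\alpha$ be its maximum and $\cM_\alpha$ the compact set of its maximizers. Since $G_\alpha(\delta_{\theta_0})=0$, we have $\Gamma_\alpha\ge0$.

\begin{theorem}\label{thm:limit}
Let $\alpha>1$. Under Assumptions~\ref{as:prior}--\ref{as:family}, almost surely, $\gamma\cD_n^*/n\to\Gamma_\alpha$ and every limit point of $\mu_n$ belongs to $\cM_\alpha$. Consequently $\{q_n^*\}$ is tight, and its limit points belong to $\{\Pi\mu:\mu\in\cM_\alpha\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cont} and the uniform law of large numbers, $n^{-1}\sum_iA_\alpha(\mu;X_i)\to\E_0A_\alpha(\mu;X)$ uniformly on $\cP(\Theta)$, almost surely. Fix a data sequence for which this and \eqref{eq:post} hold. If $\mu$ has a bounded density, then $n^{-1}\KL(\mu\|\pi_n)\to\int K\,d\mu$, so the first inequality in \eqref{eq:dual} gives $\liminf\gamma\cD_n^*/n\ge G_\alpha(\mu)$. Such $\mu$ are dense in $\cP(\Theta)$, because $\Theta$ is the closure of its interior. Hence $\liminf\gamma\cD_n^*/n\ge\Gamma_\alpha$. The second inequality gives
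\[
\gamma\cD_n^*/n\le G_\alpha(\mu_n)+o(1)\le\Gamma_\alpha+o(1).
\]
Therefore both $\gamma\cD_n^*/n$ and $G_\alpha(\mu_n)$ tend to $\Gamma_\alpha$. The remaining claims follow from $q_n^*=\Pi\mu_n$, the compactness of $\cP(\Theta)$, and the continuity of $G_\alpha$ and $\Pi$.
\end{proof}

Consistency is thus decided by the maximizers of $G_\alpha$. Computing the derivative of $G_\alpha$ at $\delta_{\theta_0}$ gives our main result.

\begin{theorem}\label{thm:threshold}
Under Assumptions~\ref{as:prior}--\ref{as:family}, the following hold almost surely.
\begin{enumerate}
\item[(1)] If $1<\alpha<\alpha_c$, then $q_n^*\Rightarrow\delta_{\theta_0}$ and $\cD_n^*/n\to0$.
\item[(2)] If $\alpha>\alpha_c$, then no subsequence of $q_n^*$ converges weakly to a point mass, and $\liminf\tr\Cov(q_n^*)\ge c$ for a non-random $c>0$. Moreover $\Gamma_\alpha>0$, and the optimized bound \eqref{eq:cubo} exceeds $\log p(\nX)$ by $n\Gamma_\alpha+o(n)$.
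\end{enumerate}
\end{theorem}

\begin{proof}
Taking $q=r_0^x$ in the definition of $A_\alpha$ gives
\begin{equation}\label{eq:GL}
G_\alpha(\mu)\le\int\Lambda_\alpha\,d\mu .
\end{equation}
For (1), choose $\alpha'\in(\alpha,\alpha_c)$ and put $\gamma'=1-1/\alpha'>\gamma$. Since $D_\alpha\le D_{\alpha'}$ and $\Lambda_{\alpha'}\le0$,
\begin{equation}\label{eq:strict}
\Lambda_\alpha(\theta)\le-(1-\gamma/\gamma')\,K(\theta)\qquad\text{for all }\theta\in\Theta .
\end{equation}
By \eqref{eq:GL} and Assumption~\ref{as:lik}, $\Gamma_\alpha=0$ and $\cM_\alpha=\{\delta_{\theta_0}\}$. Now apply Theorem~\ref{thm:limit}.

For (2), choose $\theta_1$ with $\Lambda_\alpha(\theta_1)>0$, and let $\nu_\eps=(1-\eps)\delta_{\theta_0}+\eps\delta_{\theta_1}$. We claim that
\begin{equation}\label{eq:slope}
\liminf_{\eps\downarrow0}\eps^{-1}A_\alpha(\nu_\eps;x)\ge D_\alpha(r^x_{\theta_1}\|r_0^x).
\end{equation}
Suppose that the left side is finite and is attained along $\eps_k\downarrow0$. Pick densities $u_k$ with
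\[
(1-\eps_k)D_\alpha(r_0^x\|u_k)+\eps_kD_\alpha(r^x_{\theta_1}\|u_k)\le A_\alpha(\nu_{\eps_k};x)+\eps_k^2 .
\]
The right side is $O(\eps_k)$, so Pinsker's inequality gives $u_k\to r_0^x$ in $L^1$, and almost everywhere along a subsequence. Along it, Fatou's lemma gives $\liminf D_\alpha(r^x_{\theta_1}\|u_k)\ge D_\alpha(r^x_{\theta_1}\|r_0^x)$. Dropping the first term in the display and dividing by $\eps_k$ proves \eqref{eq:slope}.

A second application of Fatou's lemma, now in $x$, yields $\liminf_{\eps\downarrow0}\eps^{-1}G_\alpha(\nu_\eps)\ge\Lambda_\alpha(\theta_1)>0$. Thus $\Gamma_\alpha>0$. Since $G_\alpha(\delta_\theta)=-K(\theta)\le0$, the compact set $\cM_\alpha$ contains no point mass, and so $c:=\min_{\mu\in\cM_\alpha}\tr\Cov(\mu)$ is positive. As $\Pi$ preserves marginal variances, Theorem~\ref{thm:limit} gives all the claims.
\end{proof}

At $\alpha=\alpha_c>1$, inequality \eqref{eq:GL} still gives consistency provided $\Lambda_{\alpha_c}(\theta)<0$ for all $\theta\ne\theta_0$. We leave the other critical cases open. Above the threshold, the limit can miss the truth entirely.

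\begin{example}[A fair coin]\label{ex:coin}
In Example~\ref{ex:missing}, let $f_\theta$ be Bernoulli with mean $\theta$, and take $\theta_0=1/2$ and $\alpha=2$. With $u=2\theta-1$,
\[
\Lambda_2(\theta)=\frac\rho2\log(1+u^2)+\frac{1-\rho}2\log(1-u^2).
\]
If $\rho\le1/2$, this is negative for $u\ne0$, and $q_n^*$ is consistent. If $\rho>1/2$, it is maximal exactly at $\theta_\pm=\frac12(1\pm\sqrt{2\rho-1})$. Let $\Theta\subset(0,1)$ be a compact interval containing both points. By \eqref{eq:GL}, $G_2(\mu)\le\Lambda_2(\theta_+)$. Equality holds if and only if $\mu=w\delta_{\theta_+}+(1-w)\delta_{\theta_-}$ for some $w$ and, in addition, $y=1/2$ minimizes the convex function
\[
y\mapsto w\log\Big(\frac{\theta_+^2}{y}+\frac{\theta_-^2}{1-y}\Big)+(1-w)\log\Big(\frac{\theta_-^2}{y}+\frac{\theta_+^2}{1-y}\Big).
\]
The derivative at $y=1/2$ is a non-zero multiple of $2w-1$. So the maximizer of $G_2$ is unique, and in case (a) we obtain $q_n^*\Rightarrow\frac12\delta_{\theta_-}+\frac12\delta_{\theta_+}$ almost surely.
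\end{example}

The product \eqref{eq:product} separates $\theta$ from the latent variables, and it also separates the latent variables from one another. The next result shows that the first separation alone does not cause inconsistency.

\begin{proposition}\label{prop:block}
Under Assumptions~\ref{as:prior} and~\ref{as:lik}, replace $\cQ$ by the family of all densities $q(\theta)q'(z_{1:n})$. Then $q_n^*\Rightarrow\delta_{\theta_0}$ almost surely, for every $\alpha>1$.
\end{proposition}

\section{Asymptotic Normality Below the Critical Order}\label{sec:bvm}

We now find the shape of the approximate posterior when it is consistent. In this section $\cQ$ is the family of Assumption~\ref{as:family}(a), and we also allow $0<\alpha\le1$.

\begin{assumption}[Regularity]\label{as:smooth}\leavevmode
\begin{enumerate}
\item[(1)] The set $\{(x,z):p_\theta(x,z)>0\}$ does not depend on $\theta$. On a ball $U\subset\Theta$ centered at $\theta_0$, the function $\log p_\theta(x,z)$ is twice continuously differentiable in $\theta$. The norms of its gradient and Hessian on $U$ are at most $m(x,z)$, where $\E_0e^{\eps_0m(X,Z)}<\infty$ for some $\eps_0>0$. With $s=\nabla_\theta\log p_\theta(X,Z)|_{\theta=\theta_0}$, the matrix $I=\Cov_0(\E_0[s|X])$ is positive definite.
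\item[(2)] If $\alpha>1$, then $\E_0\sup_{\theta\in\Theta}D_\beta(r_\theta^X\|r_0^X)<\infty$ for some $\beta>\alpha$.
\end{enumerate}
\end{assumption}

The moment condition in (1) holds whenever the complete data form a smoothly parametrized regular exponential family. For a finite latent space, (2) holds if $\max_z\log\{1/r_0^X(z)\}$, taken over the support of $r_0^X$, is integrable. The matrix $I$ is the Fisher information of $X$. Define the missing information $J$ and the fraction of missing information $\rho$ by
\[
J=\E_0\Cov_0(s|X),\qquad\rho=\lambda_{\max}\big((I+J)^{-1}J\big)\in[0,1).
\]
This agrees with the $\rho$ of Example~\ref{ex:missing}.

\begin{lemma}\label{lem:rho}
Under Assumptions~\ref{as:prior}, \ref{as:lik} and~\ref{as:smooth}(1), we have $\alpha_c\le1/\rho$. If the expectation in Assumption~\ref{as:smooth}(2) is finite for some $\beta>1$, then $\alpha_c>1$.
\end{lemma}

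Thus every regular model with $J\ne0$ has a finite critical order. For $\alpha\le1$ or $\alpha<\alpha_c$, the matrix
\[
V_\alpha:=(I+J-\alpha J)^{-1}=(I-aJ)^{-1}
\]
exists and is positive definite. Let $\mle$ maximize $\prod_ip_\theta(X_i)$, put $\theta_n(h)=\mle+h/\sqrt n$, and let $\tilde\pi_n$ be the posterior density of $h$. Write $\varphi$ for the density of $\cN(0,I^{-1})$. We first evaluate \eqref{eq:profile} at the natural local factors $r^{X_i}_{\mle}$.

\begin{lemma}\label{lem:plugin}
Let $0<\alpha\le1$ or $1<\alpha<\alpha_c$. Under Assumptions~\ref{as:prior}, \ref{as:lik} and~\ref{as:smooth}, almost surely,
\[
\tilde\pi_n(h)\exp\Big\{\gamma\sum_{i=1}^nD_\alpha\big(r^{X_i}_{\theta_n(h)}\big\|r^{X_i}_{\mle}\big)\Big\}\to\varphi(h)\,e^{ah^TJh/2}
\]
pointwise and in $L^1(\R^d)$. For $\alpha=1$ this is to be read as $\tilde\pi_n\to\varphi$. Also, $\sqrt n(\mle-\theta_0)\Rightarrow\cN(0,I^{-1})$.
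\end{lemma}

The difficulty is that the $n$ local factors are free, and some other choice might do better. The next lemma shows that, on the scale $n^{-1/2}$, they can shift the quadratic function above but cannot flatten it.

\begin{lemma}\label{lem:rigid}
Let $\alpha>0$, $\alpha\ne1$. Under Assumptions~\ref{as:prior}, \ref{as:lik} and~\ref{as:smooth}(1), the following holds for almost every data sequence. Let $q_{n,i}$ be any densities, put $S_n(h)=\sum_{i=1}^nD_\alpha(r^{X_i}_{\theta_n(h)}\|q_{n,i})$, and suppose that $S_n(h_n)=O(1)$ for some bounded sequence $h_n$. Then every subsequence has a further subsequence along which, for some $\eta\in\R^d$,
\[
\liminf S_n(h)\ge\frac\alpha2(h-\eta)^TJ(h-\eta)\qquad\text{for all }h\in\R^d .
\]
\end{lemma}

Together, these two lemmas give the limit law.

\begin{theorem}\label{thm:bvm}
Let $0<\alpha\le1$ or $1<\alpha<\alpha_c$, and let Assumptions~\ref{as:prior}, \ref{as:lik}, \ref{as:family}(a) and~\ref{as:smooth} hold. Almost surely, every sequence $Q_n=q_n\prod_iq_{n,i}$ with $\cD_n(Q_n)-\cD_n^*\to0$ satisfies
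\[
\big\|q_n-\cN(\mle,V_\alpha/n)\big\|_1\to0 .
\]
Moreover, $\gamma\cD_n^*\to\frac12\log\det(IV_\alpha)$.
\end{theorem}

\begin{proof}
If $\alpha=1$, then $\cD_n^*<\infty$ by \eqref{eq:envelope}, and the minimizer is the product of the posterior marginals. Also $\cD_n(Q_n)-\cD_n^*\ge\KL(\pi_n\|q_n)$, so Lemma~\ref{lem:plugin} suffices. Let $\alpha\ne1$. Write $\tilde q_n$ for the density of $h$ under $q_n$, and put
\[
g_n=\tilde\pi_ne^{\gamma S_n},\quad W_n=\int g_n,\qquad g^\eta(h)=\varphi(h)e^{a(h-\eta)^TJ(h-\eta)/2},\quad W=\int g^0=\det(IV_\alpha)^{1/2}.
\]
By \eqref{eq:objective} and \eqref{eq:sibson},
\begin{equation}\label{eq:split}
\cD_n(Q_n)=\gamma^{-1}\log W_n+D_\alpha(g_n/W_n\|\tilde q_n).
\end{equation}
The same identity for the local factors of Lemma~\ref{lem:plugin}, with $q$ as in \eqref{eq:profile}, shows that $\limsup\cD_n^*\le\gamma^{-1}\log W$. Hence
\begin{equation}\label{eq:upper}
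\limsup\gamma^{-1}\log W_n\le\limsup\cD_n(Q_n)\le\gamma^{-1}\log W .
\end{equation}
Thus $\limsup W_n\le W$ if $\alpha>1$, and $\liminf W_n\ge W$ if $\alpha<1$.

We check the hypothesis of Lemma~\ref{lem:rigid}. If $\alpha>1$, then $W_n$ is bounded and the $\tilde\pi_n$-mass of the unit ball is bounded away from zero, so $\inf_{|h|\le1}S_n(h)=O(1)$. If $\alpha<1$, then $g_n\le\tilde\pi_n$. For large $R$ and $n$ we therefore have $\int_{|h|\le R}g_n\ge W/2$, so $\inf_{|h|\le R}S_n(h)=O(1)$. It is enough to prove the theorem along a subsequence given by the lemma. Completing the square gives
\begin{equation}\label{eq:shift}
\int g^\eta=W\exp\Big\{\frac a2\,\eta^T(J+aJV_\alpha J)\eta\Big\}.
\end{equation}
In a basis in which $I$ is the identity and $J=\mathrm{diag}(\lambda_j)$, the matrix in \eqref{eq:shift} is $\mathrm{diag}(\lambda_j/(1-a\lambda_j))$. It is therefore positive semidefinite, with the same kernel as $J$.

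If $\alpha>1$, then $\liminf g_n\ge g^\eta$ pointwise, so $\int(g^\eta-g_n)_+\to0$ by dominated convergence. Consequently
\[
W\le\int g^\eta\le\liminf W_n\le\limsup W_n\le W .
\]
If $\alpha<1$, then $\limsup g_n\le g^\eta$ pointwise. Since $g_n\le\tilde\pi_n$ and $\tilde\pi_n$ converges in $L^1$, we get $\int(g_n-g^\eta)_+\to0$. Consequently
\[
W\le\liminf W_n\le\limsup W_n\le\int g^\eta\le W .
\]
In both cases $W_n\to W=\int g^\eta$. By \eqref{eq:shift}, $J\eta=0$, and so $g^\eta=g^0$. The one-sided convergence, together with $W_n\to W$, gives $g_n\to g^0$ in $L^1$. Now \eqref{eq:split} and \eqref{eq:upper} show that $D_\alpha(g_n/W_n\|\tilde q_n)\to0$ and $\cD_n^*\to\gamma^{-1}\log W$. By Pinsker's inequality, $\tilde q_n$ converges in $L^1$ to $g^0/W$, which is the density of $\cN(0,V_\alpha)$.
\end{proof}

The proof shows that the local factors $r^{X_i}_{\mle}$ are asymptotically optimal. The theorem therefore continues to hold if the local factors are restricted to any class containing the exact conditionals, such as a conjugate exponential family. It also determines the coverage of credible intervals.

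\begin{corollary}\label{cor:coverage}
In Theorem~\ref{thm:bvm}, let $Q_n$ depend measurably on the data, let $u\ne0$, and let $\Phi$ be the standard normal distribution function. The equal-tailed interval of $q_n$-probability $2\Phi(\zeta)-1$ for $u^T\theta$ contains $u^T\theta_0$ with probability tending to
\[
2\Phi\left(\zeta\sqrt{\frac{u^TV_\alpha u}{u^TI^{-1}u}}\right)-1 .
\]
\end{corollary}

\begin{proof}
The endpoints are $u^T\mle\pm\zeta(u^TV_\alpha u/n)^{1/2}+o(n^{-1/2})$, and $\sqrt n(\mle-\theta_0)\Rightarrow\cN(0,I^{-1})$.
\end{proof}

Unless $JI^{-1}u=0$, the coverage is strictly below the nominal level for $\alpha<1$, and strictly above it for $1<\alpha<\alpha_c$. By Example~\ref{ex:missing}, every $\alpha>1$ is inconsistent in some regular model. Hence $\alpha=1$ is the only order that is both consistent and free of undercoverage in all regular models.

\section{Finite Mixture Models}\label{sec:mixture}

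Mixtures violate Assumption~\ref{as:lik}, because their labels can be permuted. One might hope for consistency up to relabeling. We show that this fails for every $\alpha>1$. Assumptions~\ref{as:prior} and~\ref{as:lik} are not used in this section.

Let $f_\xi(x)=f(x)\exp\{\xi^Ty(x)-b(\xi)\}$ be a minimal exponential family, with $\xi$ in an open subset of the natural parameter space. Let $p_\theta(x,k)=w_kf_{\xi_k}(x)$ for $k=1,\dots,L$, where $L\ge2$. We consider two models:
\begin{enumerate}
\item[(i)] the positive weights $w_k$ and the parameters $\xi_k$ are all unknown;
\item[(ii)] $L=2$, $w_1=w_2=1/2$, and $f_\xi=\cN(\xi,1)$, with $\theta=(\xi_1,\xi_2)\in\R^2$.
\end{enumerate}

\begin{theorem}\label{thm:mixture}
In model (i) or (ii), suppose that the prior density is continuous, positive and invariant under relabeling, and that the true components are not all equal. Let $\alpha>1$, and let $\cQ$ be as in Assumption~\ref{as:family}(a). Then there are an open set $U$, containing $\theta_0$ and all its relabelings, and a constant $c>0$ such that, almost surely, $q_n^*(U)\le e^{-cn}$ for all large $n$.
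\end{theorem}

\begin{proof}
Taking $q=\pi_n$ and uniform local factors gives $\cD_n^*\le n\log L$. The objective is unchanged when the labels in $\theta$ and in all the $z_i$ are permuted together. By Lemma~\ref{lem:exist}(1) the minimizer is invariant too, so each $q_{n,i}^*$ is uniform. Then \eqref{eq:profile} gives
\[
q_n^*(\theta)\propto\pi(\theta)\exp\sum_{i=1}^nF_\theta(X_i),\qquad F_\theta(x)=\frac1\alpha\log\sum_{k=1}^L\big(w_ke^{\xi_k^Ty(x)-b(\xi_k)}\big)^\alpha .
\]
On compact sets of parameters, $F_\theta$ and its gradient are bounded by a multiple of $1+|y(x)|$, which is integrable. Hence $M(\theta)=\E_0F_\theta(X)$ is continuously differentiable. We claim that $\nabla M(\theta_0)\ne0$.

In model (i), write $r_k=r_0^X(k)$ and $t_k=r_k^\alpha/\sum_jr_j^\alpha$. If $\nabla M(\theta_0)=0$, then differentiating in the weights and in $\xi_k$ gives, at the true values,
\[
\E_0t_k=w_k=\E_0r_k,\qquad\E_0[t_k\,y(X)]=w_k\nabla b(\xi_k)=\E_0[r_k\,y(X)].
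\]
Now $\log r_k$ is an affine function of $y(X)$ plus a term that does not depend on $k$, and $\sum_k(t_k-r_k)=0$. It follows that
\[
0=a\,\E_0\sum_k(t_k-r_k)\log r_k=\E_0\sum_k(t_k-r_k)\log\frac{t_k}{r_k}.
\]
Each term on the right is non-negative, so $t=r$ almost surely. This forces $r$ to be uniform. Then $(\xi_j-\xi_k)^Ty(X)$ is almost surely constant for all $j,k$, and by minimality the components are all equal, a contradiction.

In model (ii), write the means as $\bar\xi\pm\delta$, where $\delta>0$ at the truth, and put $Y=X-\bar\xi$. Then
\[
\partial_\delta M(\theta_0)=\E_0[Y\tanh(\alpha\delta Y)]-\delta .
\]
This is strictly increasing in $\alpha$. At $\alpha=1$ it is the expectation of a score, and so vanishes. This proves the claim.

There are therefore closed balls $U_0,U_1\subset\Theta$, with $U_0$ centered at $\theta_0$, such that $\min_{U_1}M\ge\max_{U_0}M+2c$ for some $c>0$. The uniform law of large numbers on $U_0\cup U_1$ gives $q_n^*(U_0)\le q_n^*(U_0)/q_n^*(U_1)\le e^{-2cn+o(n)}$. Take for $U$ the union of the relabelings of the interior of $U_0$, and use the invariance of $q_n^*$.
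\end{proof}

The role of symmetry in variational inference is discussed by \citet{minka} and \citet{marks}. Here it does more than spread the mass over the $L!$ copies of the truth: it moves the mass away from all of them. Model (ii) is the two-component case of Example~5.1 of \citet{jrh}, who use a Gaussian prior and a diagonal Gaussian $q$. Lemma~\ref{lem:exist}(1) applies to that family as well, since the prior belongs to it and the likelihood is bounded. With factorized local variables, $q_n^*$ is then invariant under relabeling, and it cannot converge to $\delta_{\theta_0}$ when the true means differ.

\section{Gaussian Models and the Ordering of Divergences}\label{sec:gauss}

For a Gaussian posterior, the transition can be computed exactly, including at the critical order. The following lemma restates the fixed point equations of \citet{mps} as a concave problem.

\begin{lemma}\label{lem:gauss}
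Let $p$ be Gaussian with precision matrix $P$, and let $\alpha>1$. There is a unique diagonal matrix $E=E(\alpha)$ with $0\prec E\prec P$ and
\begin{equation}\label{eq:fixed}
[(P-E)^{-1}]_{jj}=a/E_{jj}\qquad\text{for all }j .
\end{equation}
It depends continuously on $P$. Among all products of univariate densities, $D_\alpha(p\|\cdot)$ is uniquely minimized by the Gaussian with the mean of $p$ and precision $E/\gamma$.
\end{lemma}

Consider the random effects model $Z_i\sim\cN(\theta,\tau^2)$, $X_i|Z_i\sim\cN(Z_i,\sigma^2)$, with known variances and a flat prior on $\R$. Here $\rho=\sigma^2/(\sigma^2+\tau^2)$, and the exact posterior variance of $\theta$ is $(\sigma^2+\tau^2)/n$.

\begin{proposition}\label{prop:gauss}
In this model, for $\alpha>1$, $q_n^*$ is Gaussian, centered at the sample mean, with variance
\[
v_n=(1+o(1))\times\begin{cases}\tau^2/\{n(1-\alpha\rho)\},&\alpha<1/\rho,\\ \sigma\tau/\sqrt n,&\alpha=1/\rho,\\ \sigma^2-(\sigma^2+\tau^2)/\alpha,&\alpha>1/\rho.\end{cases}
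\]
\end{proposition}

\citet{mps} prove that, for a Gaussian target, every marginal variance of the factorized Gaussian approximation is non-decreasing in $\alpha\in(0,1]$. In their Section~2.1 they conjecture that this ordering persists among the orders $\alpha>1$. The transition implies that it fails for every pair of such orders.

\begin{theorem}\label{thm:order}
For any $1<\alpha_1<\alpha_2$, there is a Gaussian target whose factorized Gaussian approximation has, in some coordinate, a strictly smaller variance at order $\alpha_2$ than at order $\alpha_1$.
\end{theorem}

\begin{proof}
Choose $\sigma,\tau$ with $\alpha_1<1/\rho<\alpha_2$, and let $P$ be the posterior precision of $(\theta,z_{1:n})$ in the random effects model. The $\theta$-entry of $E(\alpha)$ is $\gamma/v_n$. By Proposition~\ref{prop:gauss}, it tends to infinity at $\alpha_1$ and stays bounded at $\alpha_2$. Fix $n$ so large that $E(\alpha_2)\succeq E(\alpha_1)$ fails, and put $R_k=(P-E(\alpha_k))^{-1}$. Inversion reverses the semidefinite order, so $R_2\succeq R_1$ fails too. Choose $v$ with $v^TR_2v<v^TR_1v$.

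For small $\eps>0$, take the Gaussian target with one more coordinate and precision
\[
\begin{pmatrix}P&\eps v\\ \eps v^T&1\end{pmatrix}.
\]
Let $\mathrm{diag}(E',e')$ solve \eqref{eq:fixed} for this target at order $\alpha_k$. By continuity, $E'\to E(\alpha_k)$ as $\eps\to0$. By the Schur complement formula, the last equation in \eqref{eq:fixed} reads $1-e'-\eps^2v^T(P-E')^{-1}v=e'/a$. The approximation therefore gives the last coordinate the precision
\[
e'/\gamma=1-\eps^2v^TR_kv+o(\eps^2).
\]
For small $\eps$, this is strictly larger for $k=2$ than for $k=1$.
\end{proof}

All of our results concern the exact R\'enyi objective. They do not cover the biased Monte Carlo surrogates that often replace it in computations \citep{liturner,geffner}.

\appendix
\section{Proofs}

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exist}}]
(1) Let $Q,Q'\in\cQ$ have finite divergence. Both are positive almost everywhere on the set where the posterior is positive, so $H=\int\sqrt{QQ'}>0$. In each of the four cases, $\sqrt{QQ'}/H$ belongs to $\cQ$. The Cauchy--Schwarz inequality gives
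\[
\cD_n^*\le\cD_n\big(\sqrt{QQ'}/H\big)\le\tfrac12\cD_n(Q)+\tfrac12\cD_n(Q')+\log H .
\]
Therefore
\[
\|Q-Q'\|_1^2\le4(1-H^2)\le-8\log H\le4\{\cD_n(Q)+\cD_n(Q')-2\cD_n^*\}.
\]
So a minimizing sequence converges in $L^1$. Its limit is in $\cQ$, because the marginals converge in $L^1$ and an $L^1$ limit of Gaussian densities is a Gaussian density. By Fatou's lemma along an almost everywhere convergent subsequence, the limit is a minimizer. The last display, with $Q'=Q_n^*$, gives the stated bound and uniqueness.

(2) Fix all the factors of $Q_n^*$ but one, which we call $u$. Integrating out the other variables gives $e^{a\cD_n}=\int f^\alpha u^{-a}$ for some $f\ge0$. The corresponding marginal of $T_n$ is proportional to $f^\alpha u^{-a}$, evaluated at the optimal $u$. If $u$ is unrestricted, then \eqref{eq:sibson} shows that the optimal $u$ is proportional to $f$. The marginal is then proportional to $f$ as well, and so equals $u$. This covers the local factors and cases (a) and (b).

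In cases (c) and (d), write $u(\theta)=\exp\{\lambda^Ty(\theta)-b(\lambda)\}$, where $y$ lists the relevant monomials of degree one and two and $\lambda$ ranges over an open set. The function $f^\alpha$ is integrable and vanishes off the bounded set $\Theta$, so we may differentiate in $\lambda$ under the integral. At the optimum this gives $\int y\,d\mu_n=\nabla b(\lambda)=\int y\,dq_n^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cont}}]
Fix $x$ with $B(x)<\infty$. The choice $q=\bar r^x$ and \eqref{eq:envelope} give $A_\alpha\le B(x)$. For $\eps\in(0,1)$, let $q^\eps=(1-\eps)q+\eps\bar r^x$, and define $A^\eps$ like $A_\alpha$ with $q^\eps$ in place of $q$. Since $q^\eps\ge(1-\eps)q$,
\[
A_\alpha\le A^\eps\le A_\alpha-\log(1-\eps).
\]
It therefore suffices to treat $A^\eps$. Put $R=e^{B(x)}/\eps$, so that $r_\theta^x\le Rq^\eps$. On the convex set $\{0\le u\le Rv\}$, both partial derivatives of $u^\alpha v^{-a}$ are bounded by $\alpha R^\alpha$. As the logarithm is $1$-Lipschitz on $[1,\infty)$, for any densities $q,\tilde q$,
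\[
\big|D_\alpha(r^x_\theta\|q^\eps)-D_\alpha(r^x_{\theta'}\|\tilde q^\eps)\big|\le\alpha R^\alpha\big(\|r^x_\theta-r^x_{\theta'}\|_1+\|q-\tilde q\|_1\big).
\]
Thus the functions $\theta\mapsto D_\alpha(r_\theta^x\|q^\eps)$ are equicontinuous and bounded by $\log R$. By the Arzel\`a--Ascoli theorem, their integrals converge uniformly in $q$ along any weakly convergent sequence in $\cP(\Theta)$. Hence $A^\eps$ is continuous. The same bound allows the infimum to be taken over a fixed countable $L^1$-dense set of densities, which gives measurability.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:dual}}]
Let $S$ be as in \eqref{eq:objective}, for the optimal local factors. For the first inequality we may assume that $\KL(\mu\|\pi_n)<\infty$. By \eqref{eq:objective} and Jensen's inequality,
\[
a\cD_n^*\ge\log\int\Big(\frac{\pi_n}{\mu}\Big)^{\alpha}\Big(\frac{\mu}{q_n^*}\Big)^{a}e^{aS}\,d\mu\ge-\alpha\KL(\mu\|\pi_n)+a\KL(\mu\|q_n^*)+a\int S\,d\mu .
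\]
The middle term is non-negative, and $\int S\,d\mu\ge\sum_iA_\alpha(\mu;X_i)$. Now divide by $\alpha$.

For the second inequality, note that $T_n=\mu_n(\theta)\prod_it_{\theta,i}(z_i)$, where $t_{\theta,i}$ is the density proportional to $(r_\theta^{X_i})^\alpha(q_{n,i}^*)^{-a}$. For any density $q$ and $\mu_n$-almost every $\theta$, Jensen's inequality gives
\[
\exp\big\{aD_\alpha(r_\theta^{X_i}\|q)-aD_\alpha(r_\theta^{X_i}\|q^*_{n,i})\big\}=\int t_{\theta,i}\Big(\frac{q}{q^*_{n,i}}\Big)^{-a}\ge\Big(\int t_{\theta,i}\frac q{q^*_{n,i}}\Big)^{-a}.
\]
Taking logarithms and using $\log y\le y-1$,
\[
D_\alpha(r_\theta^{X_i}\|q^*_{n,i})\le D_\alpha(r_\theta^{X_i}\|q)+\int t_{\theta,i}\frac q{q^*_{n,i}}-1 .
\]
By Lemma~\ref{lem:exist}(2), $\int t_{\theta,i}\,\mu_n(d\theta)=q^*_{n,i}$, so the last two terms together have a non-positive $\mu_n$-integral. Hence $q^*_{n,i}$ attains the infimum in $A_\alpha(\mu_n;X_i)$, and $\int S\,d\mu_n=\sum_iA_\alpha(\mu_n;X_i)<\infty$.

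By definition, $\mu_n=e^{-a\cD_n^*}\pi_n^\alpha(q_n^*)^{-a}e^{aS}$. Taking logarithms and integrating,
\begin{equation}\label{eq:exact}
a\cD_n^*+a\int\log q_n^*\,d\mu_n+\int\log\mu_n\,d\mu_n=\alpha\int\log\pi_n\,d\mu_n+a\sum_{i=1}^nA_\alpha(\mu_n;X_i).
\end{equation}
Both integrals on the left are well defined and bounded below in terms of $\Theta$ alone. The second is at least $-\log|\Theta|$, where $|\Theta|$ is the volume. For the first, let $\phi$ be the standard Gaussian density. Since $q_n^*=\Pi\mu_n$, in each of the four cases $\log(q_n^*/\phi)$ has the same integral under $\mu_n$ as under $q_n^*$, namely $\KL(q_n^*\|\phi)\ge0$. So the first integral is at least $\min_\Theta\log\phi$. Dividing \eqref{eq:exact} by $\alpha$ proves the second inequality. In case (a) we have $q_n^*=\mu_n$, and \eqref{eq:exact} is the asserted equality.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:block}}]
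Regard $\nX$ as one observation with latent variable $z_{1:n}$. Lemma~\ref{lem:exist} and Proposition~\ref{prop:dual} then apply in case (a). Using the normalized envelope as the local factor bounds the Augustin information by $\log N_n$, where
\[
N_n=\int\sup_{\theta\in\Theta}\prod_{i=1}^nr_\theta^{X_i}(z_i)\,dz_{1:n}.
\]
Since the minimal divergence is non-negative, the equality in Proposition~\ref{prop:dual} gives $\KL(q_n^*\|\pi_n)\le\gamma\log N_n$.

Let $\eps>0$. By \eqref{eq:envelope} and dominated convergence, every point of $\Theta$ has a neighborhood $O$ with $\E_0\log\int\sup_{\theta\in O}r_\theta^X(z)\,dz\le\eps$. Cover $\Theta$ by finitely many such sets $O_j$. Then $N_n\le\sum_j\prod_i\int\sup_{\theta\in O_j}r_\theta^{X_i}(z)\,dz$, and the strong law gives $\limsup n^{-1}\log N_n\le\eps$. Thus $\KL(q_n^*\|\pi_n)=o(n)$ almost surely. On the other hand, \eqref{eq:post} gives
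\[
\KL(q_n^*\|\pi_n)\ge-\log|\Theta|+n\int K\,dq_n^*-o(n).
\]
Hence $\int K\,dq_n^*\to0$, and $q_n^*\Rightarrow\delta_{\theta_0}$.
\end{proof}

\subsection{Proofs in Section~\ref{sec:bvm}}

We begin with some calculations used in all three proofs. On the common support put $w_\theta=\log\{p_\theta(x,z)/p_0(x,z)\}$, and set $s=0$ off it. Write $\E^x$ for expectation under $r_0^x$, and $\psi_x(f)=\log\E^xe^f$. Since $r_\theta^x=e^{w_\theta-\psi_x(w_\theta)}r_0^x$,
\begin{equation}\label{eq:ell}
\ell(\theta,\theta';x):=\log\frac{p_\theta(x)}{p_0(x)}+\gamma D_\alpha(r_\theta^x\|r_{\theta'}^x)=\frac1\alpha\psi_x(\alpha w_\theta-aw_{\theta'})+\gamma\,\psi_x(w_{\theta'}).
\end{equation}
For $\alpha=1$, the terms containing $\gamma$ are omitted.

On $U$ we have $|w_\theta|\le|\theta-\theta_0|\,m$. Choose a closed ball $U'\subset U$ centered at $\theta_0$ so small that $f=\alpha w_\theta-aw_{\theta'}$ satisfies $|f|\le\eps_0m/4$ for all $\theta,\theta'\in U'$. Let $\tilde\E$ denote expectation under the density $e^{f-\psi_x(f)}r_0^x$, which is $r_\theta^x$ when $\theta'=\theta$. Since $e^{-\psi_x(f)}\le\E^xe^{-f}$,
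\begin{equation}\label{eq:dom}
\tilde\E(1+m^2)\le\E^x\big[(1+m^2)e^{\eps_0m/4}\big]\,\E^xe^{\eps_0m/4}\le C\,\E^xe^{\eps_0m},
\end{equation}
and the right side is integrable. We may therefore differentiate under the integrals, and obtain
\[
\nabla_\theta\ell=\tilde\E\,\nabla w_\theta,\qquad\nabla^2_\theta\ell=\tilde\E\,\nabla^2w_\theta+\alpha\,\widetilde{\Cov}(\nabla w_\theta).
\]
These functions are continuous on $U'\times U'$ and have integrable envelopes. At $\theta'=\theta$, the gradient is $\nabla\log p_\theta(x)$. Differentiating $\E_0e^{w_\theta}=1$ twice gives $\E_0s=0$ and $\E_0\nabla^2w_{\theta_0}=-(I+J)$. Hence
\begin{equation}\label{eq:hess}
\E_0\nabla_\theta\ell(\theta_0,\theta_0;X)=0,\qquad\E_0\nabla_\theta^2\ell(\theta_0,\theta_0;X)=-(I+J-\alpha J).
\end{equation}
Finally, $\mle\to\theta_0$ almost surely, by Assumption~\ref{as:lik} and the uniform convergence of the normalized log-likelihood.

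\begin{proof}[\textbf{Proof of Lemma~\ref{lem:rho}}]
The function $\E_0\ell(\theta,\theta_0;X)$ equals $\Lambda_\alpha(\theta)$ for $\alpha>1$, and $-K(\theta)$ for $\alpha=1$. It vanishes at $\theta_0$. If $\alpha\rho>1$, the Hessian in \eqref{eq:hess} has a positive eigenvalue, so $\Lambda_\alpha$ takes positive values. Thus $\alpha_c\le1/\rho$.

For the second claim, \eqref{eq:hess} at the orders $\beta$ and $1$ shows that $\E_0D_\beta(r_\theta^X\|r_0^X)=O(|\theta-\theta_0|^2)$ near $\theta_0$. It also shows that $K(\theta)\ge c|\theta-\theta_0|^2$ there. Away from $\theta_0$, the first function is bounded and $K$ is bounded away from zero. Hence $\E_0D_\beta(r_\theta^X\|r_0^X)\le CK(\theta)$ on $\Theta$, and $\Lambda_\alpha\le0$ whenever $1<\alpha\le\beta$ and $\gamma C\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:plugin}}]
Let $L_n(\theta)=\sum_i\{\ell(\theta,\mle;X_i)-\ell(\mle,\mle;X_i)\}$. The function in the lemma equals
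\begin{equation}\label{eq:rep}
\tilde\pi_n(0)\,\frac{\pi(\theta_n(h))}{\pi(\mle)}\,e^{L_n(\theta_n(h))}
\end{equation}
when $\theta_n(h)\in\Theta$, and is zero otherwise. For large $n$, $\mle$ is an interior point, so $\nabla L_n(\mle)=0$. Taylor's theorem, the uniform law of large numbers for $\nabla^2_\theta\ell$, and \eqref{eq:hess} give
\[
L_n(\theta_n(h))\to-\tfrac12h^TV_\alpha^{-1}h .
\]
They also give $\delta,c>0$ such that, for large $n$, $L_n(\theta)\le-cn|\theta-\mle|^2$ whenever $|\theta-\theta_0|\le\delta$.

We next show that $L_n(\theta)\le-c'n$ for $|\theta-\theta_0|\ge\delta$ and large $n$, with $c'>0$. The sum $\sum_i\ell(\mle,\mle;X_i)$ is a maximized log-likelihood ratio and is non-negative, so it suffices to bound $\sum_i\ell(\theta,\mle;X_i)$. If $\alpha\le1$, then $\ell(\theta,\theta';x)\le\log\{p_\theta(x)/p_0(x)\}$, and the averages of the latter converge uniformly to $-K(\theta)$.

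If $\alpha>1$, choose $\alpha<\alpha'<\min(\beta,\alpha_c)$ and let $1/k=1-\alpha/\alpha'$. H\"older's inequality in \eqref{eq:ell} gives
\[
\ell(\theta,\theta';x)\le\frac1{\alpha'}\psi_x(\alpha'w_\theta)+\frac1{\alpha k}\psi_x(-kaw_{\theta'})+\gamma\psi_x(w_{\theta'}).
\]
By Jensen's inequality, $\psi_x(t\eps_0m)\le t\psi_x(\eps_0m)$ for $t\in[0,1]$. So for $\theta'$ near $\theta_0$, the last two terms are at most $C|\theta'-\theta_0|\psi_x(\eps_0m)$. As $\psi_X(\eps_0m)$ is integrable, their sum over the sample at $\theta'=\mle$ is at most $o(n)$. The first term is bounded in absolute value by the integrable function $B(x)+\sup_\theta D_\beta(r_\theta^x\|r_0^x)$. It is continuous in $\theta$, because the functions $e^{\alpha'w_\theta}$ are pointwise continuous in $\theta$ and bounded in $L^{\beta/\alpha'}(r_0^x)$. Its sample average therefore converges uniformly to $\Lambda_{\alpha'}(\theta)$. By \eqref{eq:strict} at order $\alpha'$, this is at most a negative multiple of $K(\theta)$, which gives the bound.

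Since $\Theta$ is bounded, we conclude that $L_n(\theta_n(h))\le-c''|h|^2$ for all $h$ with $\theta_n(h)\in\Theta$ and all large $n$. By dominated convergence, \eqref{eq:rep} divided by $\tilde\pi_n(0)$ tends to $\exp(-\frac12h^TV_\alpha^{-1}h)$, pointwise and in $L^1$. For $\alpha=1$, \eqref{eq:rep} integrates to one, so $\tilde\pi_n(0)\to\varphi(0)$. This proves the first claim for every admissible $\alpha$. For the last claim, expand the likelihood equation around $\theta_0$, use the convergence of the Hessian at $\alpha=1$, and apply the central limit theorem to the scores $\E_0[s|X=X_i]$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:rigid}}]
For densities $r,q$ and a bounded function $f$,
\begin{equation}\label{eq:var}
D_\alpha(r\|q)\ge\frac\alpha a\log\E_re^{af}-\log\E_qe^{\alpha f}.
\end{equation}
Indeed, $r^\alpha q^{-a}=(re^{af})^\alpha(qe^{\alpha f})^{-a}$, so the difference of the two sides is the R\'enyi divergence between the normalizations of $re^{af}$ and $qe^{\alpha f}$. We will apply \eqref{eq:var} with $f$ a truncated score.

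For $k\in\mathbb N$, let $s_k=s\,\mathbf 1\{|s|\le k\}$, $J_k=\E_0\Cov_0(s_k,s|X)$ and $J'_k=\E_0\Cov_0(s_k|X)$. Both matrices tend to $J$ as $k\to\infty$. Write $\E_{\theta,i}$ and $\Cov_{\theta,i}$ for moments under $r_\theta^{X_i}$, with $s_k$ evaluated at $x=X_i$. The Jacobian of $\theta\mapsto\E_{\theta,i}s_k$ is $\Cov_{\theta,i}(s_k,\nabla w_\theta)$. It is continuous on $U'$ and has an integrable envelope, by \eqref{eq:dom}. The uniform law of large numbers then shows that almost surely, for every $k$ and uniformly for bounded $h$,
\begin{equation}\label{eq:moments}
\frac1{\sqrt n}\sum_{i=1}^n\big(\E_{\theta_n(h),i}s_k-\E_{\mle,i}s_k\big)\to J_kh,\qquad\frac1n\sum_{i=1}^n\Cov_{\theta_n(h),i}(s_k)\to J'_k .
\end{equation}
Fix such a data sequence, and let $q_{n,i}$ and $h_n$ be as in the statement. The inequalities of Pinsker and Cauchy--Schwarz give
\[
\frac1n\sum_{i=1}^n\big\|q_{n,i}-r^{X_i}_{\theta_n(h_n)}\big\|_1\le C\sqrt{S_n(h_n)/n}\to0 .
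\]
As $s_k$ is bounded, it follows that $n^{-1}\sum_i\Cov_{q_{n,i}}(s_k)\to J_k'$ as well. Define
\[
b_{n,k}=\frac1{\sqrt n}\sum_{i=1}^n\big(\E_{q_{n,i}}s_k-\E_{\mle,i}s_k\big).
\]
Apply \eqref{eq:var} to each term of $S_n(h)$, with $f=u^Ts_k/\sqrt n$. For $\|f\|_\infty\le1$ we have $\log\E e^{f}=\E f+\frac12\Var f+O(\|f\|_\infty^3)$, uniformly over probability measures. Summing over $i$, and using \eqref{eq:moments} and $\alpha a-\alpha^2=-\alpha$, we obtain
\begin{equation}\label{eq:lower}
S_n(h)\ge\alpha u^T(J_kh-b_{n,k})-\frac\alpha2u^TJ_k'u-o(1)
\end{equation}
for each $k$, uniformly for bounded $u$ and $h$.

Take $h=h_n$ in \eqref{eq:lower}, and let $u$ be a unit vector with $u^Tb_{n,k}=-|b_{n,k}|$. This shows that $\limsup_n|b_{n,k}|$ is bounded by a constant independent of $k$. By a diagonal argument, any subsequence has a further subsequence along which $b_{n,k}\to b_k$ for every $k$. Let $b$ be a limit point of the bounded sequence $b_k$. Letting first $n$ and then $k$ tend to infinity in \eqref{eq:lower} gives
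\[
\liminf S_n(h)\ge\alpha u^T(Jh-b)-\frac\alpha2u^TJu\qquad\text{for all }u,h\in\R^d .
\]
Let $\eta=J^+b$, where $J^+$ is the Moore--Penrose inverse, and let $u$ be the orthogonal projection of $h-\eta$ onto the range of $J$. Then $u^Tb=u^TJ\eta$, and the right side equals $\frac\alpha2(h-\eta)^TJ(h-\eta)$.
\end{proof}

\subsection{Proofs in Section~\ref{sec:gauss}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gauss}}]
Consider $a\sum_j\log E_{jj}+\log\det(P-E)$ on the bounded, open, convex set of diagonal matrices with $0\prec E\prec P$. This function has a negative definite Hessian and tends to $-\infty$ at the boundary. It therefore has a unique stationary point, and the stationarity equations are \eqref{eq:fixed}. Continuity in $P$ follows from the implicit function theorem.

Let $Q=\prod_jq_j$ be the stated Gaussian. The density $T\propto p^\alpha Q^{-a}$ is Gaussian, with the same mean and with precision $\alpha(P-E)$. By \eqref{eq:fixed} its marginal variances are $\gamma/E_{jj}$, so its marginals are the $q_j$. For any product $Q'=\prod_jq_j'$, Jensen's inequality gives
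\[
D_\alpha(p\|Q')-D_\alpha(p\|Q)=\frac1a\log\E_T\prod_j\Big(\frac{q_j}{q_j'}\Big)^a\ge\sum_j\KL(q_j\|q_j').\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gauss}}]
The posterior of $(\theta,z_{1:n})$ is Gaussian, and the mean of $\theta$ is the sample mean. Multiply $\theta$ by $\sqrt n/\tau$ and each $z_i$ by $(\sigma^{-2}+\tau^{-2})^{1/2}$. The precision matrix then has unit diagonal, entries $-\sqrt{\rho/n}$ between $\theta$ and each $z_i$, and zeros elsewhere. By uniqueness and symmetry, $E=\mathrm{diag}(E_\theta,1-y,\dots,1-y)$ for some $y=y_n\in(0,1)$. With the Schur complement $\Delta=1-E_\theta-\rho/y$, the equations \eqref{eq:fixed} become
\[
\frac1\Delta=\frac a{E_\theta},\qquad\frac1y+\frac{\rho}{ny^2\Delta}=\frac a{1-y}.
\]
The first gives $E_\theta=\gamma(1-\rho/y)$, so that $y>\rho$. Substituting in the second, and undoing the scaling of $\theta$,
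\[
n(y-\rho)(\alpha y-1)=\alpha\rho(1-y),\qquad v_n=\frac{\tau^2y}{n(y-\rho)} .
\]
Hence $y>\max(\rho,1/\alpha)$ and $y\to\max(\rho,1/\alpha)$. If $\alpha\rho<1$, then $nv_n\to\tau^2/(1-\alpha\rho)$. If $\alpha\rho=1$, then $n(y-\rho)^2\to\rho(1-\rho)$, and so $\sqrt n\,v_n\to\tau^2\sqrt{\rho/(1-\rho)}=\sigma\tau$. If $\alpha\rho>1$, then $n(y-\rho)\to\alpha\rho(1-\rho)/(\alpha\rho-1)$, and so $v_n\to(\sigma^2+\tau^2)(\rho-1/\alpha)$.
\end{proof}

\end{document}
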